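\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Htwo}{H^2_{\mathrm{\acute{e}t}}(X_{\overline{K}},\QQ_\ell)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title{Smooth alterations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

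\begin{document}

\begin{abstract}
We study when a surface over a discretely valued field has an alteration with good reduction. In residue characteristic $0$ we give a complete answer: up to a finite extension, a non-ruled minimal surface has such an alteration if and only if it has a model with klt special fibre. In every characteristic, a surface whose reduction has rational double points has a smooth projective alteration over the given valuation ring if and only if its second $\ell$-adic cohomology is unramified. We also construct smooth projective alterations over rings of integers. The results apply to K3 surfaces and to stable degenerations of surfaces of general type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The notation below is used in all sections.
$$\begin{array}{ll}
K & \mbox{a field, complete for a discrete valuation}\\
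\cO_K,\ \varpi & \mbox{its valuation ring and a uniformizer}\\
k & \mbox{its residue field, perfect of characteristic $p\geq 0$}\\
\ell & \mbox{a prime different from $p$}
\end{array}$$
Varieties are geometrically integral. A property holds \emph{potentially} if it holds over a finite extension of $K$.

\begin{defns}
Let $X$ be a smooth projective variety over $K$.
\begin{itemize}
\item A \emph{smooth alteration} of $X$ is a smooth projective $\cO_K$-scheme $\cY$ with geometrically connected fibres, together with a surjective, generically finite morphism $\cY_K\to X$.
\item $X$ is \emph{smoothly dominated} if there is a dominant rational map $\cY_K\dashrightarrow X$, where $\cY$ is a smooth proper algebraic space over $\cO_K$ with geometrically connected fibres, of any dimension.
\item A \emph{model} of $X$ is a flat projective $\cO_K$-scheme $\cX$ with generic fibre $X$. It is an \emph{RDP model} if $\cX_{\overline k}$ is a surface with at worst rational double points. When $p=0$, it is a \emph{klt model} if $\cX$ is normal, $K_{\cX}$ is $\QQ$-Cartier, and $\cX_k$ is normal and klt.
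\end{itemize}
\end{defns}

By a theorem of de Jong \cite{dJ96}, every variety over $K$ potentially has an alteration with semistable reduction. The subject of this article is the question of when ``semistable'' can be improved to ``good''.

\begin{exmp}
A curve of positive genus that is covered by a curve with good reduction has good reduction itself; see \cite{LL99}. The same holds for an abelian variety with a smooth alteration, by the N\'eron--Ogg--Shafarevich criterion. In both cases nothing is gained by altering.
\end{exmp}

\subsection{Simultaneous resolution and the alteration problem}

For surfaces, the classical way to remove singularities from a special fibre is simultaneous resolution. By work of Brieskorn and Artin \cite{Art74}, an RDP model has a simultaneous resolution after a finite extension. Shepherd-Barron \cite{SB} showed that the ramification of this extension is governed by the monodromy on $H^2$. Buonerba and Bogomolov \cite{BB} use simultaneous resolution to dominate threefolds by smooth fibrations.

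This method has two limitations. First, it produces an algebraic space, and Matsumoto \cite[Section 5.2]{Mat15} gives K3 surfaces for which a scheme cannot be used instead. Second, an unramified extension may be needed even if inertia acts trivially. Liedtke and Matsumoto \cite{LM18} found K3 surfaces where this happens, and Chiarellotto, Lazda and Liedtke \cite{CLL19} identified the obstruction as a cohomology class with values in a Weyl group. We show that both limitations disappear after an alteration, and we use this to solve the problem for all surfaces when $p=0$.

\subsection{Main results}

\begin{thm}\label{thm:klt}
Assume $p=0$. For a smooth projective surface $X$ over $K$, the following are equivalent.
\begin{enumerate}
\item $X$ potentially has a smooth alteration.
\item $X$ is potentially smoothly dominated.
\item Either $\kappa(X)\geq0$ and the minimal model of $X$ potentially has a klt model, or $X$ is potentially birational to $C\times\PP^1$ for a curve $C$ with good reduction.
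\end{enumerate}
\end{thm}

For RDP models there is a sharper statement. It holds in all characteristics and involves no extension of $K$.

\begin{thm}\label{thm:nos}
Let $X$ be a smooth projective surface over $K$ with an RDP model. Then $X$ has a smooth alteration if and only if $\Htwo$ is unramified.
\end{thm}

Over a number field, a single alteration can be made to work at all primes.

\begin{thm}\label{thm:global}
Let $X$ be a smooth projective surface over a number field $F$. Suppose $X$ extends to a flat projective $\cO_F$-scheme whose geometric fibres have at worst rational double points. Then there are a finite extension $F'/F$, a smooth projective $\cO_{F'}$-scheme $\cY$ with geometrically connected fibres, and a surjective, generically finite morphism $\cY_{F'}\to X_{F'}$ inducing an isomorphism of geometric \'etale fundamental groups.
\end{thm}

The three theorems rest on one construction. We build a $\PP^1$-bundle over the smooth locus of an RDP model, and extend it to a projective family of threefolds. Above each singular point, this family contains a line bundle over a local simultaneous resolution and a line bundle over its flop. These two smooth charts cover all but at most one point. A hypersurface that avoids the remaining points gives the alteration.

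\begin{rem}
We prove that a klt model is necessary in every dimension, provided $p=0$ and the canonical class is semiample (Proposition \ref{prop:necessary}). Sufficiency is proved only for surfaces. When $p>0$, we do not obtain a criterion for surfaces without an RDP model.
\end{rem}

\subsection{Applications of the main results}

The proofs of the following consequences are in Section \ref{sec:app}.

\subsubsection{Surfaces of general type}

When $p=0$, a surface of general type has a stable limit in the sense of Koll\'ar and Shepherd-Barron.

\begin{cor}\label{cor:ksba}
Assume $p=0$. A smooth projective surface of general type over $K$ potentially has a smooth alteration if and only if its stable limit has only quotient singularities.
\end{cor}

\subsubsection{K3 surfaces}

The literal analogue of the N\'eron--Ogg--Shafarevich criterion fails for K3 surfaces \cite{LM18}. It holds for smooth alterations.

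\begin{cor}\label{cor:k3}
\begin{enumerate}
\item Suppose $\operatorname{char}K=0$, and let $X$ be a K3 surface over $K$. Assume that $p=0$, or that $p>H^2+4$ for some ample class $H$, or that $X$ potentially extends to a smooth proper algebraic space. Then $X$ has a smooth alteration if and only if $\Htwo$ is unramified.
\item The conclusion of Theorem \ref{thm:global} holds for every K3 surface over a number field which, at each prime, potentially extends to a smooth proper algebraic space.
\end{enumerate}
\end{cor}

\section{Preliminaries}

This section collects what we need about simultaneous resolutions, hypersurface sections and integral points.

\subsection{Resolvable points}

Let $\cX$ be an RDP model, and let $\Sigma$ be the finite set of singular points of $\cX_k$. Then $\cX\setminus\Sigma$ is smooth over $\cO_K$. For $x\in\Sigma$ we write
$$A=\widehat{\cO}_{\cX,x},\qquad U=\Spec A\setminus\{x\}.$$
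The ring $A$ is a normal hypersurface of dimension $3$, the ring $A/\varpi$ is normal, and $U$ is regular.

\begin{defn}\label{def:resolvable}
The point $x$ is \emph{resolvable} if there is a projective morphism $V\to\Spec A$ which is an isomorphism over $U$ and has a closed fibre of dimension $1$, such that $V$ is flat over $\cO_K$ and $V_k$ is regular.
\end{defn}

Such a $V$ is regular, and $V\setminus U$ has codimension $2$. Resolvability is preserved by finite \'etale extensions of $A$ and by finite extensions of $K$.

\begin{thm}[Artin, Shepherd-Barron]\label{thm:artin}
Let $\cX$ be an RDP model of $X$. After a finite extension of $K$, every point of $\Sigma$ is resolvable. If $\Htwo$ is unramified, the extension can be taken to be unramified.
\end{thm}

\begin{proof}
By \cite{Art74}, a simultaneous resolution exists as an algebraic space after a finite extension. If inertia acts trivially on $H^2$, it exists over the strict henselization of $\cO_K$ by the last corollary of \cite[Section 2]{SB}, and hence over a finite unramified extension. Let $V$ be its base change to $\Spec A$. The closed fibre of $V$ is a curve, so an ample line bundle on it lifts to all infinitesimal neighbourhoods. By Grothendieck's existence theorem, $V$ is projective.
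\end{proof}

The next lemma is the basis of Koll\'ar's construction of flops \cite{Kol89}; see also \cite[Section 4]{LM18}.

\begin{lem}\label{lem:involution}
There is an $\cO_K$-automorphism $\iota$ of $A$ such that $\iota^*L\cong L^{-1}$ for every line bundle $L$ on $U$.
\end{lem}

\begin{proof}
The ring $A/\varpi$ is a double point. By Weierstrass preparation, $A\cong B[z]/(z^2+az+b)$, where $B$ is a power series ring in two variables over an unramified extension of $\cO_K$. Put $\iota(z)=-a-z$. The norm of $f\in A$ is $f\iota(f)$, so $L\otimes\iota^*L$ is the pullback of the norm of $L$. This norm is a line bundle on the punctured spectrum of the regular local ring $B$, and is therefore trivial.
\end{proof}

\subsection{Hypersurface sections}

\begin{lem}\label{lem:bertini}
Let $T$ be a flat closed subscheme of a projective space over $\cO_K$. Let $Z\subset T_k$ be a finite set of closed points such that $T_k\setminus Z$ is smooth and equidimensional. For all $d\gg0$, some section of $\cO_T(d)$ defines a divisor which avoids $Z$ and is smooth over $\cO_K$.
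\end{lem}

\begin{proof}
On $T_k$, this is Bertini's theorem if $k$ is infinite, and \cite[Theorem 1.2]{Poo04} if $k$ is finite. Any lift of the equation defines a flat proper $\cO_K$-scheme with smooth special fibre.
\end{proof}

\subsection{Integral points}

\begin{thm}[{\cite[Th\'eor\`eme 1.3]{MB89}}]\label{thm:skolem}
Let $S$ be a finite set of finite primes of a number field $F$. Let $W$ be a separated irreducible scheme of finite type over the $S$-integers $\cO_{F,S}$. Assume that $W\to\Spec\cO_{F,S}$ is surjective, with smooth and geometrically irreducible generic fibre. For $\mathfrak p\in S$, let $\Omega_{\mathfrak p}\subset W(F_{\mathfrak p})$ be open and non-empty. Then there are a finite extension $F'/F$ in which every $\mathfrak p\in S$ splits completely, and a point of $W(\cO_{F',S})$ which lies in $\Omega_{\mathfrak p}$ at each prime above $\mathfrak p$.
\end{thm}

The case $S=\emptyset$ is Rumely's theorem \cite{Rum86}.

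\section{Projective bundles over RDP models}

\subsection{The local construction}

Fix a resolvable point $x$, a morphism $V\to\Spec A$ as in Definition \ref{def:resolvable}, and an ample line bundle $L$ on $V$. For $n\in\mathbb Z$ put
$$M_n=H^0(U,L^n)=H^0(V,L^n).$$
These are finite reflexive $A$-modules. Consider the algebra
$$\mathcal R=\bigoplus_{n\geq0}H^0\bigl(U,\Sym^n(L\oplus L^{-1})\bigr)=\bigoplus_{a,b\geq0}M_{a-b}\,s^at^b,$$
graded by $a+b$. The following computation is a variant of the description of a flip by the two quotients of a $\mathbb G_m$-action; see \cite{Tha96}.

\begin{prop}\label{prop:local}
The $A$-algebra $\mathcal R$ is finitely generated. The special fibre of $\Proj\mathcal R$ is regular outside at most one closed point.
\end{prop}

\begin{proof}
Let $V^-$ be the scheme $V$ with its structure morphism composed with $\iota$. By Lemma \ref{lem:involution}, the bundle $L^{-1}|_U$ extends to an ample line bundle on $V^-$. Hence both
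$$\mathcal R^+=\bigoplus_{a\geq0}M_as^a\qquad\text{and}\qquad \mathcal R^-=\bigoplus_{b\geq0}M_{-b}t^b$$
are finitely generated. Together with $st$, they generate $\mathcal R$.

Let $f\in M_a$ with $a>0$, and let $V_f\subset V$ be the affine open set where $f$ does not vanish. For every $n$ we have $H^0(V_f,L^n)=\varinjlim_r M_{n+ra}$, with transition maps given by $f$. The chart $D_+(fs^a)$ therefore has coordinate ring
$$\bigoplus_{b\geq0}H^0(V_f,L^{-2b})\,(t/s)^b.$$
So it is the total space of a line bundle on $V_f$, and its special fibre is regular. In the same way, the homogeneous elements of $\mathcal R^-$ of positive degree give line bundles over open subsets of $V^-$.

The complement of these charts is the Proj of a quotient of $A[st]$, so it is a closed subscheme of $\Spec A$. It is empty over $U$, because $M_1$ and $M_{-1}$ generate $L$ and $L^{-1}$ there. Thus it has at most one point.
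\end{proof}

\subsection{Resolving ideals}

The bundle $L|_U$ need not come from $\cX\setminus\Sigma$. We will see that $L\oplus L^{-1}$ does, because it is determined by a subscheme which is finite over $\cO_K$ and an extension class.

Put $M=M_1\oplus M_{-1}$. The determinant gives an alternating pairing $\wedge:M\times M\to A$.

\begin{defn}
An ideal $I\subset A$ is \emph{resolving} if, for some $V$ and $L$ as above, $I=\sigma\wedge M$ for a section $\sigma\in M$ without zeros on $U_k$.
\end{defn}

This notion is preserved by finite extensions of $K$.

\begin{lem}\label{lem:ideal}
Every resolvable point has a resolving ideal. For any such ideal there is an exact sequence
$$0\to A\xrightarrow{\sigma}M\xrightarrow{\sigma\wedge}I\to0.$$
The ring $A/I$ is finite and flat over $\cO_K$, and $I|_U$ is locally generated by a regular sequence of length $2$ along its zero locus.
\end{lem}

\begin{proof}
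The scheme $U_k$ is integral of dimension $1$. Choose $\sigma_1\in M_1$ which is not identically zero on $U_k$. It has finitely many zeros there. As $U$ is quasi-affine, some $\sigma_2\in M_{-1}$ vanishes at none of them. Take $\sigma=(\sigma_1,\sigma_2)$.

For any resolving ideal, $A/(I,\varpi)$ is Artinian, so $A/I$ is finite over $\cO_K$. In particular $\sigma$ is a regular section on $U$. Taking global sections of its Koszul complex gives the exact sequence. Since $A$ has depth $3$ and $M$ has depth at least $2$, the ideal $I$ has depth at least $2$. Thus $A/I$ has positive depth, and $\varpi$ is a non-zero-divisor on it.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:global}. A $K$-point of $X$ specializing to $x$ is the same as an $\cO_K$-homomorphism $A\to\cO_K$. Such points form an open subset of $X(K)$, on which the elements of $A$ are continuous functions. We call a tuple of distinct such points \emph{resolving} if the ideal of elements vanishing at all of them is resolving.

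\begin{lem}\label{lem:tuples}
Assume $\operatorname{char}K=0$, and let $x$ be a resolvable $k$-rational point.
\begin{enumerate}
\item After a finite extension of $K$, there is a resolving tuple at $x$.
\item The resolving $m$-tuples at $x$ form an open subset of $X(K)^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\sigma\wedge M$ be resolving, and let $m$ be the rank of $A/I$. If $\sigma'\in\sigma+\varpi M$, then $I'=\sigma'\wedge M$ is resolving and $(I',\varpi)=(I,\varpi)$. So $A/I'$ also has rank $m$.

Choose $e_1,e_2\in M$ which form a basis at each of the finitely many zeros of $\sigma$ on $U$. Then $h=e_1\wedge e_2$ does not vanish at these zeros, and
$$h\sigma=a_1e_1+a_2e_2,\qquad a_1=\sigma\wedge e_2,\quad a_2=e_1\wedge\sigma.$$
The element $h$ is not a unit: otherwise $M_1$ would be free, and $L$ would be trivial on $V$.

(1) Let $R_1=\cO_K[\![c_1,c_2]\!]$. Let $D$ be the quotient of $A[\![c_1,c_2]\!]$ by the ideal generated by $(\sigma-c_1e_1-c_2e_2)\wedge M$. It is finite over $R_1$. The ring $D[1/h]$ is cut out in the regular ring $A[\![c_1,c_2]\!][1/h]$ by the equations $c_i=a_i/h$. The derivations $\partial/\partial c_i$ show that it is regular. The finite $R_1$-module $D/hD$ vanishes at the point $c=0$ of $\Spec R_1[1/\varpi]$, so it is torsion. Hence the generic fibre of $D$ over $R_1$ is reduced, and $D[1/\delta]$ is \'etale over $R_1[1/\delta]$ for some $\delta\neq0$. Specialize $c$ to a point of $(\varpi\cO_K)^2$ where $\delta$ does not vanish. This gives a resolving ideal $I'$ with $(A/I')\otimes K$ \'etale. Now extend $K$ to split this algebra.

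(2) Suppose that $I$ is the ideal of $(P_1,\dots,P_m)$. Choose $f_1,\dots,f_m\in A$ with $\det(f_j(P_i))\neq0$. Note that $a_1$ and $a_2$ vanish at every $P_i$. If $(P_i')$ is close enough to $(P_i)$, solving two linear systems gives $b_1,b_2\in\varpi\sum_j\cO_Kf_j$ with
$$b_\nu(P_i')=a_\nu(P_i')/h(P_i')\qquad(\nu=1,2,\ 1\leq i\leq m).$$
The section $\sigma'=\sigma-b_1e_1-b_2e_2$ vanishes at every $P_i'$. So $I'=\sigma'\wedge M$ is contained in the ideal $J$ of these points. Both $A/I'$ and $A/J$ are free of rank $m$, and therefore $I'=J$.
\end{proof}

\subsection{The global construction}

Here $R$ is either $\cO_K$ or the ring of integers of a number field. Let $\cX$ be a flat projective $R$-scheme whose generic fibre is a smooth surface, and whose geometric fibres have at worst rational double points. Let $\Sigma$ be its finite non-smooth locus. The scheme $\cX$ is normal.

\begin{prop}\label{prop:bundle}
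Let $\Gamma\subset\cX$ be a closed subscheme which is finite and flat over $R$. Assume that its ideal in $\widehat{\cO}_{\cX,x}$ is resolving for all $x\in\Sigma$, and that $\Gamma$ is a local complete intersection in $\cX$ outside $\Sigma$. In the number field case, allow $R$ to be replaced by a finite extension. Then there is a projective morphism $\cP\to\cX$ such that
\begin{enumerate}
\item $\cP$ is a $\PP^1$-bundle over $\cX\setminus\Sigma$;
\item $\cP$ is flat over $R$, and smooth over $R$ outside finitely many closed points.
\end{enumerate}
\end{prop}

\begin{proof}
We use Serre's construction of rank $2$ bundles; see \cite[Section 1]{Har78}. Choose $N$ with $H^2(\cX,\cO(N))=0$, and put $\mathcal G=\mathcal{E}xt^1(\cI_\Gamma,\cO(N))$. Since $\Gamma$ has codimension $2$, we have $\mathcal{H}om(\cI_\Gamma,\cO(N))=\cO(N)$. By the local-to-global spectral sequence, the map
$$\Ext^1(\cI_\Gamma,\cO(N))\to H^0(\Gamma,\mathcal G)$$
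is surjective.

The sheaf $\mathcal G$ is invertible on $\Gamma\setminus\Sigma$. For $x\in\Sigma$, the sequence in Lemma \ref{lem:ideal} defines an element $\epsilon_x$ of the completed stalk $\widehat{\mathcal G}_x$. It generates $\widehat{\mathcal G}_x$ at the generic points of $\Spec A/I$, because $M$ is free there. As $A/I$ is flat over $R$, the submodule generated by $\epsilon_x$ is free of rank one over $A/I$ and has finite colength. These submodules define an invertible subsheaf $\mathcal G'\subset\mathcal G$ on $\Gamma$, equal to $\mathcal G$ outside $\Sigma$.

If $R=\cO_K$, then $\Gamma$ is semilocal and $\mathcal G'$ is trivial. In the number field case, the generators of $\mathcal G'$ form an open subscheme of a vector bundle over $\Spec R$, with non-empty fibres. By Theorem \ref{thm:skolem}, $\mathcal G'$ becomes trivial after a finite extension. In both cases, a generator lifts to an extension
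$$0\to\cO(N)\to\cE\to\cI_\Gamma\to0.$$
Outside $\Sigma$, this is locally the Koszul resolution of $\cI_\Gamma$, so $\cE$ is locally free of rank $2$ there. At $x\in\Sigma$, its class is a unit multiple of $\epsilon_x$, so $\cE\otimes A\cong M$.

Let $j:\cX\setminus\Sigma\to\cX$ be the inclusion, and put
$$\mathcal S=\bigoplus_{n\geq0}j_*\Sym^n(j^*\cE),\qquad\cP=\Proj_{\cX}\mathcal S.$$
Each graded piece of $\mathcal S$ is coherent. By flat base change, $\mathcal S\otimes A$ is the algebra $\mathcal R$ of Proposition \ref{prop:local}. Hence, by faithful flatness, the stalks of $\mathcal S$ at the points of $\Sigma$ are generated in bounded degree. The other stalks are generated in degree one. So $\mathcal S$ is finitely generated, and $\cP$ is projective. It is integral, hence flat over $R$, and (1) holds by construction.

Above $x$, regularity of the special fibre descends along the flat map $\Proj\mathcal R\to\cP$. The residue fields of $R$ are perfect, so (2) follows from Proposition \ref{prop:local}.
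\end{proof}

\begin{cor}\label{cor:resolvable}
If $X$ has an RDP model all of whose singular points are resolvable, then $X$ has a smooth alteration.
\end{cor}

\begin{proof}
For each $x\in\Sigma$ choose a resolving ideal $I$. Since $A/I$ is finite over $\cO_K$, the map $\Spec A/I\to\cX$ is a closed immersion, and its ideal generates $I$ in $A$. Let $\Gamma$ be the disjoint union of these subschemes. By Lemma \ref{lem:ideal}, Proposition \ref{prop:bundle} applies. Lemma \ref{lem:bertini} then gives an ample divisor $\cY\subset\cP$ which is smooth over $\cO_K$. Its generic fibre is an ample divisor in a $\PP^1$-bundle over $X$. It is therefore a geometrically connected surface which maps onto $X$. The special fibre is geometrically connected by Zariski's connectedness theorem.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:nos}}

Theorem \ref{thm:artin} requires an unramified extension of $K$. We avoid it by passing to a geometrically connected cover which enlarges the residue fields of the singular points.

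\begin{lem}\label{lem:pencil}
Let $\cX$ be an RDP model. After blowing up finitely many subschemes of $\cX\setminus\Sigma$ which are finite \'etale over $\cO_K$, there is a morphism $\varphi:\cX\to\PP^1_{\cO_K}$ such that
\begin{enumerate}
\item $\varphi(x)=0$ for all $x\in\Sigma$;
\item $\varphi_k$ is smooth over the complement of a finite set $\Delta\subset\PP^1(\overline k)$;
\item $\varphi_K$ has geometrically connected fibres.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:bertini}, choose $u\in H^0(\cX,\cO(d))$ whose divisor $C$ is smooth over $\cO_K$ and avoids $\Sigma$. Let $m$ be large and invertible in $k$. Apply the same lemma to $C$, and lift sections from $C_k\sqcup\Sigma$. We get $f\in H^0(\cX,\cO(md))$ which vanishes on $\Sigma$, such that $B=\{u=f=0\}$ is \'etale over $\cO_K$. Put $\varphi=f/u^m$.

Along $B$, the sections $u$ and $f$ are relative local coordinates. Blowing up $B$ replaces the base ideal $(u^m,f)$ by $(u^{m-1},f/u)$. After $m$ such blow-ups, $\varphi$ is a morphism. Each geometric component of the last exceptional divisor maps isomorphically to $\PP^1$, and the other exceptional divisors map to $\infty$. In particular $\varphi_{\overline K}$ has a section, which gives (3).

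For (2), consider the twisted one-form $u\,df-mf\,du$ on the smooth locus of the original special fibre. Its zeros on $C_k$ are the points of $B_k$, and these are isolated zeros. Since $C_k$ is ample, the form does not vanish along any curve. So $\varphi_k$ has finitely many critical values.
\end{proof}

\begin{lem}\label{lem:inert}
Let $\cX$ be an RDP model of $X$, and let $k'/k$ be a finite Galois extension. There are a smooth projective surface $X'$, an RDP model $\cX'$ of $X'$, and a surjective, generically finite morphism $\cX'\to\cX$ with the following property. At every singular point of $\cX'_k$, the morphism is \'etale and the residue field contains $k'$.
\end{lem}

\begin{proof}
We may assume that $\cX$ carries a morphism $\varphi$ as in Lemma \ref{lem:pencil}. Let $g\in\cO_K[t]$ be a monic lift of the minimal polynomial of a generator of $k'/k$. It defines a finite flat map $g:\PP^1\to\PP^1$ which is \'etale over $0$.

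We choose a finite map $\psi:\PP^1\to\PP^1$ over $\cO_K$ with $\psi(0)=0$, such that $g_k$ is \'etale over every critical value of $(\psi\varphi)_k$. If $k$ is infinite, a lift of a general automorphism fixing $0$ will do. If $k$ is finite, we use the wild analogue of Belyi's theorem, as in \cite{Kat88}. Choose a power $Q$ of $|k|$ with $\Delta\subset\PP^1(\mathbb F_Q)$, and put
$$v=s^Q-s,\qquad 1/\psi=v^p+1/v.$$
Over $k$ we have $d(1/\psi)=ds/v^2$. So $\psi_k$ is \'etale outside $\PP^1(\mathbb F_Q)$, and it sends this set to $0$, as required.

Let $\cX'$ be the fibre product of $\psi\varphi$ and $g$. At each point of $\cX'_k$, either $g$ is \'etale or $\psi\varphi$ is smooth. In the first case $\cX'\to\cX$ is \'etale, and in the second $\cX'$ is smooth over $\cO_K$. Hence the generic fibre $X'$ is smooth, and the singular points of $\cX'_k$ lie above $\Sigma$. At such a point $g(t)=0$, so the residue field contains $k'$.

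Finally, the curve $Z=\{\psi(s)=g(t)\}$ is ample on $\PP^1_K\times\PP^1_K$, and hence geometrically connected. The map $X'\to Z$ is a base change of $\varphi_K$. By Lemma \ref{lem:pencil}(3), $X'$ is geometrically connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nos}]
If $\cY$ is a smooth alteration, then $\Htwo$ embeds in the cohomology of $\cY_{\overline K}$, which is unramified.

Conversely, suppose $\Htwo$ is unramified. By Theorem \ref{thm:artin}, all singular points become resolvable over a finite unramified Galois extension $K'/K$. Apply Lemma \ref{lem:inert} to the residue field of $K'$. The completed local ring of $\cX'$ at a singular point of $\cX'_k$ contains $\cO_{K'}$, so it is finite \'etale over a completed local ring of $\cX_{\cO_{K'}}$. The point is therefore resolvable. By Corollary \ref{cor:resolvable}, $X'$ has a smooth alteration, and this is also a smooth alteration of $X$.
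\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Let $\cX$ be the given $\cO_F$-scheme, let $\Sigma$ be its non-smooth locus, and let $S$ be the set of primes below $\Sigma$. By Theorem \ref{thm:artin}, Lemma \ref{lem:tuples}(1) and Krasner's lemma, we may enlarge $F$ so that each $x\in\Sigma$ is rational and has a resolving tuple over the corresponding completion. Let $m_x$ be the length of this tuple. Choose $n$ such that $\sum_{x\mid\mathfrak p}m_x\leq n$ for every $\mathfrak p\in S$. After enlarging $F$ again, each fibre above $S$ has at least $n$ smooth rational points.

For $\mathfrak p\in S$, we define non-empty open sets $\Omega_{\mathfrak p,1},\dots,\Omega_{\mathfrak p,n}\subset X(F_{\mathfrak p})$. To each $x$ above $\mathfrak p$ we assign $m_x$ of them, chosen by Lemma \ref{lem:tuples}(2) so that their product consists of resolving tuples at $x$. The remaining ones are the residue discs of distinct smooth rational points.

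We now choose sections $P_1,\dots,P_n$ of $\cX$ one at a time. To find $P_i$, apply Theorem \ref{thm:skolem} to
$$W=\cX_{\cO_{F,S}}\setminus(P_1\cup\dots\cup P_{i-1})$$
and the sets $\Omega_{\mathfrak p,i}$, and extend the resulting point across $S$ by properness. Each step replaces $F$ by an extension in which $S$ splits completely, so the same open sets can be used at the next step.

Let $\Gamma$ be the union of the $P_i$. Outside $\Sigma$, these sections are disjoint and lie in the smooth locus. At each point of $\Sigma$, the ideal of $\Gamma$ is resolving. After a further extension, Proposition \ref{prop:bundle} gives a family of threefolds $\cP$. Embed it in a projective space over $\cO_F$.

Consider the hyperplanes which avoid the non-smooth points of $\cP$ and meet the relevant fibre transversally. They form an open subscheme of the dual projective space. By Bertini's theorem over algebraically closed fields, it surjects onto $\Spec\cO_F$. By Theorem \ref{thm:skolem}, it has a point over some $\cO_{F'}$. The corresponding hyperplane section $\cY$ is smooth and projective over $\cO_{F'}$. Its generic fibre is a smooth ample divisor in a $\PP^1$-bundle over $X_{F'}$. So it maps onto $X_{F'}$, and by the Lefschetz theorem it is geometrically connected with the same geometric fundamental group. \qed

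\subsection{Proof of Theorem \ref{thm:klt}}

Assume $p=0$. We use the standard results on adjunction, inversion of adjunction and finite covers in \cite[Chapter 5]{KM98}. They rest on log resolutions and relative vanishing, which are available over $\cO_K$ by \cite{Tem08,Mur}. In particular, a normal model with reduced special fibre is a klt model if and only if $(\cX,\cX_k)$ is plt.

The necessity of a klt model is proved by comparing pluricanonical forms at different valuations. This is the method of weight functions \cite{MN15,NX16,Tem16}, and we recall the part that we need.

Let $E/K$ be a finitely generated extension of transcendence degree $r$. A valuation $w$ of $E$ is \emph{divisorial} if it extends the valuation of $K$ and its residue field $k(w)$ has transcendence degree $r$ over $k$. Divisorial valuations restrict to divisorial valuations of intermediate fields, and extend to divisorial valuations of finitely generated extensions. Let $\Lambda_w\subset\Omega_{E/K}$ be the $\cO_w$-module generated by $d\cO_w$.

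\begin{lem}\label{lem:lattice}
Let $u_1,\dots,u_r\in\cO_w$ lift a transcendence basis of $k(w)/k$. Then $du_1,\dots,du_r$ is a basis of $\Lambda_w$, and $df\mapsto d\overline f$ defines an isomorphism $\Lambda_w\otimes k(w)\cong\Omega_{k(w)/k}$.
\end{lem}

\begin{proof}
The restriction of $w$ to $K(u_1,\dots,u_r)$ is the Gauss valuation. The derivations $\partial/\partial u_i$ preserve its valuation ring $\cO$, and hence the strict henselization $\cO^{\mathrm{sh}}$. As $p=0$, we have $\cO_w^{\mathrm{sh}}=\cO^{\mathrm{sh}}[\varpi^{1/e}]$ for some $e$. The derivations kill $\varpi^{1/e}$, so they preserve $\cO_w$ and its maximal ideal. Both claims follow from $df=\sum(\partial f/\partial u_i)\,du_i$.
\end{proof}

Call an element of $(\bigwedge^n\Omega_{E/K})^{\otimes m}$ \emph{integral at $w$} if it lies in $(\bigwedge^n\Lambda_w)^{\otimes m}$. It then has a reduction in $(\bigwedge^n\Omega_{k(w)/k})^{\otimes m}$. Suppose $w'$ is a divisorial extension of $w$ to a larger field. By Lemma \ref{lem:lattice}, a basis of $\Lambda_w$ extends to a basis of $\Lambda_{w'}$. So a form is integral at $w$ if and only if its pullback is integral at $w'$, and reduction commutes with pullback.

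\begin{prop}\label{prop:necessary}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ semiample. If $X$ is smoothly dominated, then it potentially has a klt model $\cX$ with $K_{\cX}$ semiample.
\end{prop}

\begin{proof}
By \cite[Theorem 2]{KNX18}, after a finite extension $X$ has a model $\cX$ such that $\cX_k$ is reduced, $(\cX,\cX_k)$ is dlt, and $K_{\cX}$ is semiample. It suffices to show that $\cX_k$ is irreducible.

Suppose it is not. Then two components $D_1$ and $D_2$ meet, and they cross normally at a generic point $\eta$ of $D_1\cap D_2$. Choose $\theta\in H^0(\cX,\cO(mK_{\cX}))$, with $m>0$ sufficiently divisible, which does not vanish at $\eta$. Let $w$ be the valuation of $D_1$. The reduction of $\theta$ at $w$ has the form
$$\overline\theta=(\text{unit at }\eta)\cdot\Bigl(\frac{dy}{y}\wedge dz_2\wedge\dots\wedge dz_n\Bigr)^{\otimes m}.$$
Here $y$ is a uniformizer of $\cO_{D_1,\eta}$, and the $z_i$ lift a transcendence basis of $k(\eta)/k$.

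The form $\theta$ is integral at every divisorial valuation of $K(X)$. Indeed, such a valuation is given by a prime divisor $D$ over $\cX$, of some multiplicity $e$ in the special fibre. By tame ramification, $du_1\wedge\dots\wedge du_n$ vanishes to order $e-1$ along $D$ as a section of the relative canonical sheaf. The form $\theta$ vanishes to order at least $m\,a(D,\cX)$. Since $(\cX,\cX_k)$ is log canonical, the discrepancy $a(D,\cX)$ is at least $e-1$.

Let $\cY_K\dashrightarrow X$ be dominant, with $\cY$ smooth and proper. The pullback of $\theta$ is regular on $\cY_K$, since the map is defined in codimension one. By the previous paragraph, it is also integral at the valuation of $\cY_k$. Hence it extends to
$$\theta'\in H^0\bigl(\cY,(\Omega^n_{\cY/\cO_K})^{\otimes m}\bigr).$$
Let $w'$ be a divisorial extension of $w$ to $K(\cY_K)$. By properness there is a morphism $\Spec\cO_{w'}\to\cY$. So the pullback of $\overline\theta$ to $k(w')$ equals the pullback of $\theta'|_{\cY_k}$.

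Extend $\operatorname{ord}_\eta$ to the valuation of a prime divisor on a normal $k$-variety with function field $k(w')$. Let $T$ be its valuation ring, with uniformizer $\tau$. As $\cY_k$ is proper, the map $\Spec k(w')\to\cY_k$ extends to $\Spec T$. Therefore $\overline\theta$ lies in $(\bigwedge^n\Omega_{T/k})^{\otimes m}$. However, $dy/y$ differs from a positive integer multiple of $d\tau/\tau$ by a regular form, and $d\tau,dz_2,\dots,dz_n$ is part of a basis of $\Omega_{T/k}$. So $\overline\theta$ has a pole of order $m$ at $T$, a contradiction.
\end{proof}

For sufficiency we use a global form of the index one cover.

\begin{lem}\label{lem:index}
A surface $X$ with a klt model has a finite cover $X'$ which is a smooth projective surface with an RDP model.
\end{lem}

\begin{proof}
Let $\cX$ be the klt model. It is smooth over $\cO_K$ outside a finite set $\Sigma$. Choose $r$ with $rK_{\cX}$ Cartier, and a Cartier divisor $H$ with $r(H-K_{\cX})$ very ample. As $k$ is infinite, some $B\in|r(H-K_{\cX})|$ avoids $\Sigma$ and is smooth over $\cO_K$. Form the cyclic cover
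$$\cX'=\Spec_{\cX}\bigoplus_{i=0}^{r-1}\cO\bigl(i(K_{\cX}-H)\bigr)$$
branched along $B$. It is normal, and smooth over $\cO_K$ outside the preimage of $\Sigma$. Its generic fibre $X'$ is geometrically connected, because the cover is totally ramified along $B_K$.

Over $\cX\setminus B$, the cover is \'etale outside $\Sigma$ and $K_{\cX'}$ is Cartier. By \cite[Proposition 5.20]{KM98}, the pair $(\cX',\cX'_k)$ is plt there. By adjunction, $\cX'_k$ is a klt surface with Cartier canonical divisor. Its singularities are therefore rational double points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
We extend $K$ whenever convenient. Clearly (1) implies (2).

Assume (2). If $\kappa(X)\geq0$, the minimal model of $X$ has semiample canonical class, and Proposition \ref{prop:necessary} applies to it. Otherwise $X$ is birational to $C\times\PP^1$, and $C$ is smoothly dominated. If $C$ has genus $0$, it has good reduction. If not, Proposition \ref{prop:necessary} gives a model of $C$ with normal, hence smooth, special fibre. This proves (3).

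Assume (3). We first find a surface birational to $X$ which has a smooth alteration $\cY$. In the ruled case, $C\times\PP^1$ has a smooth model. In the other case, apply Lemma \ref{lem:index}, Theorem \ref{thm:artin} and Corollary \ref{cor:resolvable} to the minimal model. The rational map $\cY_K\dashrightarrow X$ is resolved by successively blowing up points, which we may assume to be rational. Blowing up the corresponding sections keeps $\cY$ smooth and projective. This proves (1).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Surfaces of general type}

\begin{proof}[Proof of Corollary \ref{cor:ksba}]
By Theorem \ref{thm:klt}, we may assume that the surface $X$ is minimal. After a finite extension, take a dlt model $\cX$ as in the proof of Proposition \ref{prop:necessary}. Its relative canonical model $\cX^{\mathrm c}$ has the stable limit as special fibre, and $\cX\to\cX^{\mathrm c}$ is crepant. Thus $(\cX,\cX_k)$ is plt if and only if $(\cX^{\mathrm c},\cX^{\mathrm c}_k)$ is. By adjunction and its inverse, this holds if and only if $\cX^{\mathrm c}_k$ is klt, that is, has only quotient singularities.

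If $X$ potentially has a smooth alteration, the proof of Proposition \ref{prop:necessary} shows that $(\cX,\cX_k)$ is plt. Conversely, if this pair is plt, then Theorem \ref{thm:klt} gives the alteration.
\end{proof}

\begin{exmp}
The condition in Theorem \ref{thm:klt} cannot be read from the cohomology of $X$. Let $K=\mathbb C(\!(\varpi)\!)$, and let $\zeta$ be a primitive fifth root of unity. The automorphism $x_i\mapsto\zeta^ix_i$ acts freely on the family of quintics
$$\prod_{j=0}^{4}\Bigl(\sum_{i=1}^4\zeta^{ij}x_i\Bigr)+\varpi\sum_{i=1}^4x_i^5=0.$$
The generic fibre of the quotient is a Godeaux surface $X$. As $p_g(X)=q(X)=0$, all its cohomology is potentially unramified. The stable limit is a free quotient of a union of five planes with normal crossings, so it is not normal. By Corollary \ref{cor:ksba}, $X$ has no smooth alteration over any finite extension.
\end{exmp}

\subsection{K3 surfaces}

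\begin{proof}[Proof of Corollary \ref{cor:k3}]
(1) Each of the three hypotheses implies the assumption $(\star)$ of \cite{LM18}, on the potential existence of a semistable model with trivial canonical sheaf. For the first two, see \cite[Theorem 1.2]{LM18}. Under $(\star)$, a K3 surface with unramified $H^2$ has an RDP model over $\cO_K$, by \cite[Theorem 1.3]{LM18}. Theorem \ref{thm:nos} then gives a smooth alteration. The converse holds for every surface, as in the proof of that theorem.

(2) Fix an ample line bundle $H$ on the K3 surface $X$. Outside finitely many primes, $(X,H)$ has a smooth polarized model. Extend $F$ so that $X$ extends to a smooth proper algebraic space at each remaining prime. By \cite[Propositions 4.5 and 4.6]{LM18}, at each such prime $X$ has an RDP model on which a power of $H$ extends to an ample line bundle. For sufficiently divisible $N$, these models determine local lattices in $H^0(X,H^N)$, which come from a single $\cO_F$-lattice. The closure of $X$ in the associated projective bundle satisfies the hypothesis of Theorem \ref{thm:global}.
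\end{proof}

\end{document}
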